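\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\diff}[1]{\mathrm{Diff}(\C^{#1},0)}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Oh}{\hat{\mathcal O}}
\newcommand{\Kh}{\hat K}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\lie}{\mathfrak l}
\newcommand{\R}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\newtheorem{teol}{Theorem}
\newtheorem{corl}{Corollary}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Formal rigidity of groups of local diffeomorphisms]
{Formal rigidity of non-solvable groups of local complex analytic diffeomorphisms}
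\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC class. Primary: 37F75, 32H50; Secondary: 37F50, 17B66, 20F16}
\maketitle

\section*{Abstract}
We extend the rigidity theorem of Cerveau and Moussu to every dimension.
If a non-solvable group of tangent to the identity local biholomorphisms preserves
no holomorphic foliation, then every formal conjugacy to another group of local
biholomorphisms converges. Non-trivial linear parts are also allowed, with no
arithmetic condition, and in dimension two the result holds for all non-virtually
solvable groups. The hypothesis on foliations cannot be removed.

\section{Introduction}
We study how the algebraic structure of a group of local biholomorphisms forces the
formal objects attached to it to converge. Let $\diff n$ be the group of germs of
biholomorphisms of $\C^n$ fixing $0$. A subgroup $G$ is {\it rigid} if every formal
diffeomorphism $\hat h$ such that $\hat hG\hat h^{-1}\subset\diff n$ is convergent.
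The formal and analytic classifications of rigid groups coincide. Single germs are
often non-rigid, because of small divisors or of Stokes phenomena \cite{Vo}.

Two results are at the heart of the theory of non-solvable subgroups of $\diff{}$.
These groups have locally dense orbits (Shcherbakov, Nakai \cite{Na}), and they are
rigid (Cerveau and Moussu \cite{CM}). Recurrence results in the direction of the
first one were obtained by Rebelo and Reis \cite{RR} for $n=2$ and by Rib\'on
\cite{Ri} for every $n$. We generalize the second one.

Let $j^1G$ be the group of linear parts of $G$, and let $\overline{(j^1G)}_0$ be the
identity component of its closure in the usual topology. We define
\[ G_0=\{f\in G: D_0f\in\overline{(j^1G)}_0\}. \]
\begin{teol}\label{teo:main}
Let $G$ be a subgroup of $\diff n$. Suppose that either
\begin{enumerate}
\item $G_0$ is non-solvable, or
\item $n=2$ and $G$ is non-virtually solvable.
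\end{enumerate}
Then $G$ is rigid or it preserves a germ of singular holomorphic foliation whose
dimension is different from $0$ and $n$.
\end{teol}
Condition (1) holds as soon as the tangent to the identity elements of $G$ form a
non-solvable group. It follows from each of the five hypotheses of
\cite[Theorem 1]{Ri}, as the proof of that theorem shows. For $n=1$ there are no
foliations to preserve, and we recover the theorem of Cerveau and Moussu. For $n=2$
the second alternative is needed. In section \ref{sec:ex} we give a non-rigid group
of tangent to the identity germs all of whose derived Lie algebras are transitive at
the generic point.

The foliation in Theorem \ref{teo:main} is convergent, although it is built from
formal vector fields. Let $\Oc\subset\Oh$ be the rings of convergent and formal power
series in $x_1,\dots,x_n$, and let $K\subset\Kh$ be their fields of fractions. In
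section \ref{sec:lie} we attach to $G$ a Lie algebra $\g$ of formal vector fields.
If $G$ is tangent to the identity, it is the closed span of the infinitesimal
generators $\log f$, $f\in G$, that is, the Lie algebra of the Zariski-closure used in
\cite{MR,Ri}. We write $\g^{(k)}$ for its $k$-th derived algebra.
\begin{teol}\label{teo:fol}
Let $G$ be any subgroup of $\diff n$. The $\Kh$-span $\mathcal D$ of $\g^{(k)}$ does
not depend on $k\ge 2n$, and it is spanned by holomorphic vector fields. Thus it is a
$G$-invariant singular holomorphic foliation. Its dimension is positive if $G_0$ is
non-solvable.
\end{teol}
The span of $\g$ itself can diverge (section \ref{sec:ex}).

Many groups with invariant foliations are also rigid. The $\Kh$-span of the pairs
$(X,DX)\in\Kh^n\times M_n(\Kh)$, for $X\in\g^{(k)}$, decreases with $k$. We denote by
$\R$ its eventual value.
\begin{teol}\label{teo:crit}
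A subgroup $G$ of $\diff n$ is rigid in each of the following cases:
\begin{enumerate}
\item No non-zero vector of $\Kh^n$ is annihilated by all the matrices $A$ such that
$(0,A)\in\R$.
\item Every $\g^{(k)}$ contains $n$ vector fields whose lowest order homogeneous
parts are linearly independent at a generic point.
\end{enumerate}
\end{teol}
Here are three consequences whose statements do not involve $\g$.
\begin{corl}\label{cor:gen}
For every $n$ there exist $k$ and a non-empty Zariski-open set $U$ of pairs of tangent
to the identity $k$-jets with the following property. Every subgroup of $\diff n$
containing two elements whose pair of $k$-jets is in $U$ is rigid.
\end{corl}
\begin{corl}\label{cor:su}
Let $n\ge2$. If the closure of $j^1G$ contains $\mathrm{SU}(n)$ or
$\mathrm{SL}(n,\mathbb R)$, then $G$ is rigid. So is every subgroup of $\diff2$ whose
group of linear parts is non-virtually solvable.
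\end{corl}
\begin{corl}\label{cor:int}
Let $G$ be a non-solvable group of tangent to the identity elements of $\diff2$. If $G$
preserves a non-constant formal function, then it preserves a non-constant holomorphic
function.
\end{corl}
The proof in \cite{CM} relies on Ramis' theorem that a series summable at two different
levels converges. Touzet \cite{To} gave another proof, based on Nakai's flows. Both are
one-dimensional. In several variables there are results on the formal structure of
groups \cite{Br,MR}, on the behavior of formal conjugacies along fixed points
\cite{Ri2} and on the sectorial normalization of special resonant germs \cite{CS}.
We know of no earlier theorem deducing rigidity from non-solvability for $n\ge2$.
We leave open whether Condition (2) of Theorem \ref{teo:main} suffices without the
restriction on $n$.

\subsection{Small elements with a large determinant}
Our proof uses no summability. Iterated commutators of maps close to $Id$ tend to $Id$
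very fast on a fixed domain. This is the argument of Ghys \cite{Gh}, in the local form
given by Loray and Rebelo \cite{LR}. In \cite{RR,Ri} it is combined with the fact that
some of these commutators are non-trivial. We need a lower bound for them.

The logarithm of a very small element is well behaved up to a very high order $N$, as
in Neishtadt's averaging theorem \cite{Ne}. Up to that order, $\hat h$ satisfies
differential equations with bounded coefficients. To exploit them we have to divide by
a determinant. This determinant might be extremely small, or have zeros that approach
the origin as $N$ grows.

We control it in two steps. First, a fixed power of such a determinant belongs to the
ideal generated by the determinants one level deeper in the derived series, by means of
a universal identity (Proposition \ref{pro:id}). Second, the bracket of two truncated
logarithms is exactly a bounded combination of truncated logarithms of much smaller
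elements (Proposition \ref{pro:br}). By iteration we get a combination of determinants
by which one can divide with a loss of only $\exp(O(N^{1/4}))$
(Proposition \ref{pro:key}). Such a loss is harmless for a Newton scheme.

\section{Preliminaries and notations}
\subsection{Norms}
Let $\m$ be the maximal ideal of $\Oh$. For $F=\sum F_\alpha x^\alpha$ we put
\[ \|F\|_{r,k}=\sum_{|\alpha|\le k}|F_\alpha|r^{|\alpha|},\qquad \|F\|_r=\sup_k\|F\|_{r,k}. \]
For vectors we take the maximum over the components, and for matrices the maximum of
the row sums. These norms are submultiplicative, and $\|F\circ g\|_s\le\|F\|_r$ if
$g(0)=0$ and $\|g\|_s\le r$. We often use
\begin{align*}
\|F\|_s&\le (s/r)^k\|F\|_r &&\text{if } F\in\m^k \text{ and } s\le r,\\
\textstyle\sum_l\|\partial_lF\|_r&\le (k/r)\|F\|_r &&\text{if $F$ is a polynomial of degree at most $k$}.
\end{align*}
If $X(0)=0$, then $|X|_r:=\|X\|_r/r$ is non-decreasing in $r$.
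\begin{defi}
A germ $f\in\diff n$ is {\it $(\epsilon,r)$-small} if $|f-Id|_r\le\epsilon$ and
$|f^{-1}-Id|_r\le\epsilon$.
\end{defi}
If $\|D_0f^{\pm1}-I\|<\epsilon$, then $f$ is $(\epsilon,r)$-small for all small $r$.

\subsection{Regular series}
Consider the series $\sum F_\alpha x^\alpha$ where
$\alpha\in\mathbb Z\times\mathbb Z_{\ge0}^{n-1}$ has degree
$|\alpha|:=\sum\alpha_i\ge0$. Those with $\|F\|_{1,k}<\infty$ for every $k$ form a ring
$\mathcal L$, and
\[ \Oh\subset\mathcal L\subset\C[[x_1,x_2/x_1,\dots,x_n/x_1]]. \]
\begin{defi}
A series $\psi\in\Oh$ of order $M$ is {\it adapted} if the modulus of its coefficient of
$x_1^M$ exceeds the sum of the moduli of its other coefficients of degree $M$.
A series $\theta\in\Oc$ is {\it $(\mu,r)$-regular}, where $\mu\in\mathbb Z_{\ge0}$ and
$r\le1/2$, if
\[ \|\theta F\|_{s,k+\mu}\ge s^\mu\|F\|_{s,k}\qquad
\text{for all } F\in\mathcal L,\ k\ge0,\ 0<s\le r. \]
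\end{defi}
Finitely many non-zero series become adapted after a linear change of coordinates:
choose a generic $x_1$-axis and rescale the other variables. If $\psi$ is adapted of
order $M$, then $\psi/x_1^M$ is a unit of $\mathcal L$.
\begin{rem}\label{rem:reg}
The following properties are immediate from the definition and from the inequality
$\|\omega F\|_{s,k+\mu}\le\|\omega\|_s\|F\|_{s,k}$, valid for $\omega\in\m^\mu$.
\begin{enumerate}
\item The product of a $(\mu,r)$-regular and a $(\mu',r)$-regular series is
$(\mu+\mu',r)$-regular. The constant $r^\mu$ is $(\mu,r)$-regular.
\item If $\theta$ is $(\mu,r)$-regular, $\omega\in\m^\mu$ and
$\|\omega\|_s\le s^{\mu+1}$ for all $s\le r$, then $\theta+\omega$ is
$(\mu+1,r)$-regular.
\item If $\psi\in\Oc$ is adapted of order $M$, there is $c>0$ such that
$\|\psi F\|_{s,k+M}\ge cs^M\|F\|_{s,k}$ for all $F$, all $k$ and all small $s$. In
particular $\psi$ is $(M+1,r)$-regular for small $r$.
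\end{enumerate}
\end{rem}
The next proof is the classical argument behind Levi's extension theorem.
\begin{lem}\label{lem:levi}
Let $a,\psi\in\Oh$, with $\psi$ adapted of order $M$, and let
$\varphi=x_1^Ma/\psi\in\mathcal L$. If $\|\varphi\|_s<\infty$ for some $s>0$, then
$a/\psi\in K$.
\end{lem}
\begin{proof}
Write $\varphi=\sum_{l\in\mathbb Z}\varphi_lx_1^l$, where
$\varphi_l\in\C\{x_2,\dots,x_n\}$. Let $\sum_{i=0}^Mb_ix_1^i$ be the formal Weierstrass
polynomial of $\psi$. Its product with $\varphi$ is in $\Oh$, so
$\sum_ib_i\varphi_{l-i}=0$ for every $l<0$. This linear system in $M+1$ unknowns has
convergent coefficients and a non-zero formal solution. Hence it has a non-zero
convergent solution $(\tilde b_i)$. The series $\varphi\sum\tilde b_ix_1^i$ has no
negative exponents and has finite norm for a small radius, so it belongs to $\Oc$.
\end{proof}

\subsection{The Lie algebra of a group}\label{sec:lie}
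A germ $f$ defines the automorphism $f_N:F\mapsto F\circ f$ of $\Oh/\m^{N+1}$. Suppose
$|f-Id|_r\le\epsilon\le1/(5N)$. In the operator norm given by $\|\cdot\|_{r,N}$ we have
$\|f_N-1\|\le(1+\epsilon)^N-1\le2N\epsilon$. Thus the logarithmic series of $f_N$
converges, and its sum $\log_Nf$ is a derivation. We identify it with a polynomial
vector field of degree at most $N$ vanishing at $0$. We have
\begin{equation}\label{equ:log}
|\log_Nf|_r\le\|\log_Nf\|_{\rm op}\le4N\epsilon .
\end{equation}
The construction commutes with truncation and with formal conjugation.
\begin{defi}
The complex span of $\{\log_Nf: f\in G,\ \|D_0f-I\|<\epsilon\}$ is independent of
$\epsilon$ for $\epsilon$ small, since it is finite dimensional and decreases as
$\epsilon\to0$. We call it $\g_N$. The truncations $\g_{N+1}\to\g_N$ are onto, and we
put $\g=\varprojlim\g_N$.
\end{defi}
\begin{lem}\label{lem:lie}
The space $\g$ is a $G$-invariant Lie algebra. It is non-solvable if $G_0$ is
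non-solvable. Given $k\ge1$ there is $c>0$ such that $\log_Nf$ is the $N$-jet of an
element of $\g^{(k)}$ for all $N$ and all $f\in G_0^{(k)}$ with $\|D_0f-I\|\le c/N$.
\end{lem}
\begin{proof}
The space $\g_N$ is $G$-invariant because it does not depend on $\epsilon$. If
$X=\log_Nf$ and $D_0f$ is close to $I$, then $\ad X$ is a polynomial in $e^{\ad X}$, so
it preserves $\g_N$. Hence $\g_N$ is a Lie algebra.

A dense subgroup of a connected Lie group is generated by its intersection with any
neighborhood of the identity. So $G_0$ is generated by its elements with linear part
close to $I$, and its $N$-jets lie in the connected Lie group with Lie algebra $\g_N$.
Therefore the $N$-jets of $G_0^{(k)}$ lie in the connected group $\Gamma_N$ with Lie
algebra $\g_N^{(k)}$, which is the image of $\g^{(k)}$. In particular $\g^{(k)}=0$
implies $G_0^{(k)}=\{Id\}$.

Derived algebras are algebraic \cite[Corollary 7.9]{Bor}, so $\Gamma_N$ is an algebraic
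group. Let $f$ be as in the statement. Since $\Gamma_1$ is closed, we have
$\log_1f\in\g_1^{(k)}$ if $c$ is small. Lift it to $X\in\g_N^{(k)}$. The element
$e^{-X}f_N$ of $\Gamma_N$ is tangent to the identity, hence unipotent, and its logarithm
$Y$ belongs to $\g_N^{(k)}$. When $r\to0$ the operator norm of $Y$ tends to $0$, and
that of $X$ tends to a limit not exceeding $2c$. For $c$ small the
Baker--Campbell--Hausdorff series converges, and gives
$\log_Nf=\log(e^Xe^Y)\in\g_N^{(k)}$.
\end{proof}

\section{The bracket property}
In this section we express Lie brackets in terms of very small elements of the group.
We begin with the commutator estimate of \cite{Gh,LR} in our norms.
\begin{lem}\label{lem:com}
Let $\epsilon$ be smaller than a suitable absolute constant, and let $f,g$ be
$(\epsilon,r)$-small. If $u,v$ are words of length at most $\epsilon^{-1/10}$ in
$f^{\pm1},g^{\pm1}$, then $[u,v]$ is $(\epsilon^{3/2},r(1-\epsilon^{1/5}))$-small.
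\end{lem}
\begin{proof}
A word of length $l$ is $((1+\epsilon)^l-1,r(1+\epsilon)^{-l})$-small, by induction on
$l$. Thus $u,v$ are $(\eta,\rho)$-small, where $\eta=2\epsilon^{9/10}$ and
$\rho=r/(1+\eta)$. Put $s=\rho(1-\epsilon^{1/4})$, $U=u-Id$ and $V=v-Id$. The norms are
convex functions of the radius, so each component of $U$ satisfies
\[ \|U_i\circ v-U_i\|_s\le\|U_i\|_{s(1+\eta)}-\|U_i\|_s
\le\frac{s\eta}{\rho-s}\|U_i\|_\rho\le s\eta^2\epsilon^{-1/4}. \]
Since $u\circ v-v\circ u=(U\circ v-U)-(V\circ u-V)$, we get
$|u\circ v-v\circ u|_s\le8\epsilon^{31/20}$. Composing with $(v\circ u)^{-1}$ gives
\[ |[u,v]-Id|_{s(1+\eta)^{-2}}\le8(1+\eta)^2\epsilon^{31/20}\le\epsilon^{3/2}. \]
The same holds for the inverse $[v,u]$, and $s(1+\eta)^{-2}\ge r(1-\epsilon^{1/5})$.
\end{proof}
The following lemma will turn an approximate formula into an exact one. The comparison
of two Hermitian norms in its proof is borrowed from Bochi \cite{Bo}. By {\it hull} we
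mean closed absolutely convex hull.
\begin{lem}\label{lem:short}
Let $S_1,S_2$ be operators of norm at most $1/2$ on a complex normed space of dimension
$\kappa$, and let $v$ be a vector. Let $\B$ be the hull of the vectors $wv$, where $w$
runs over all products of $S_1$ and $S_2$, including the empty one. Let $\B_0$ be the
hull of those with $w$ of length at most $2\kappa^3$. Then $\B\subset2\B_0$.
\end{lem}
\begin{proof}
We can suppose that $\B$ spans the space. It is then the unit ball of a norm for which
every $w$ has norm at most $1$. Replace this norm and the original one by Hermitian
norms, changing operator norms by a factor at most $\kappa$. Take a basis that is
orthonormal for the first one and orthogonal for the second one, ordered by
non-decreasing second norm.

The matrix $(a_{il})$ of a word of length $2\kappa^2$ satisfies $|a_{il}|\le\kappa$ for
all $i,l$, and $|a_{il}|\le\kappa2^{-2\kappa^2}$ for $i\ge l$. When we multiply $\kappa$
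such matrices, every term contains a factor with $i\ge l$. Hence a word of length
$2\kappa^3$ has $\B$-norm at most $\kappa^{2\kappa+1}2^{-2\kappa^2}\le1/2$. This gives
$\B\subset\B_0+\B/2$, and the result follows by iteration.
\end{proof}
\begin{pro}\label{pro:br}
Let $b\ge100n$ and let $N$ be large in terms of $n$. If $f,g$ are $(N^{-b},r)$-small,
then
\[ [\log_Nf,\log_Ng]\equiv\sum_ic_i\log_Nu_i \pmod{\m^{N+1}},\qquad \sum_i|c_i|\le2, \]
where the sum is finite and each $u_i$ is the commutator of two words of length at most
$N^{b/10}$ in $f^{\pm1},g^{\pm1}$.
\end{pro}
\begin{proof}
We work in the Lie algebra of $N$-jets of vector fields vanishing at $0$, with the
operator norm. Its dimension is $\kappa\le n(N+1)^n$. Put $X=\log_Nf$, $Y=\log_Ng$ and
\[ l=2\kappa^3,\qquad m=4l+8,\qquad L=m^2,\qquad \Lambda=(20L)^2. \]
We have $L+2l\le N^{b/10}$. By (\ref{equ:log}) the operators
$S_1=\Lambda(e^{\ad X}-1)$ and $S_2=\Lambda(e^{\ad Y}-1)$ have norm at most $1/2$.
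Define $\B$ and $\B_0$ as in Lemma \ref{lem:short}, with $v=[X,Y]$. The logarithmic
series shows that $\ad X$ and $\ad Y$ map $\B$ into $(2/\Lambda)\B$.

For integers $|a|\le L$ we have a convergent expansion
\[ W_a:=\log(e^{aX}e^{aY}e^{-aX}e^{-aY})=\sum_{k\ge2}a^k\Phi_k,\qquad \Phi_2=v, \]
where $\Phi_k$ is a homogeneous Lie polynomial of degree $k$ in $X,Y$. As an associative
polynomial, the sum of the moduli of its coefficients is at most $10^k$, by comparison
with $-\log(2-e^{4z})$ at $z=1/10$. Dynkin's formula yields
$\Phi_k\in10^k(2/\Lambda)^{k-2}\B$.

A real polynomial $P$ of degree at most $m$ satisfies $\max|P'|\le\max|P|$ on $[-L,L]$,
by Markov's inequality. Hence $\max|P|$ is at most twice the maximum of $|P|$ at the
integers of this interval, and the latter maximum bounds $|P''(0)/2|$. By duality there
are numbers $\gamma_a$, $|a|\le L$, with $\sum|\gamma_a|\le1$ and
$\sum\gamma_aP(a)=P''(0)/2$ for all such $P$. Then $W=\sum\gamma_aW_a$ satisfies
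\begin{equation}\label{equ:app}
v-W\in\eta\B,\qquad \eta=\sum_{k>m}(10L)^k(2/\Lambda)^{k-2}\le\Lambda^{-2l-2}.
\end{equation}

Let $\mathcal W$ be the hull of the conjugates of the $W_a$ by words of length at most
$l$ in $e^X,e^Y$. These finitely many conjugates are logarithms of commutators as in
the statement. Applying words of length at most $l$ in $S_1,S_2$ to (\ref{equ:app}), we
get $\B_0\subset(2\Lambda)^l\mathcal W+\eta\B$. By Lemma \ref{lem:short},
$\B\subset2(2\Lambda)^l\mathcal W+\B/2$, and so $\B\subset4(2\Lambda)^l\mathcal W$.
Returning to (\ref{equ:app}) we obtain
$v\in\mathcal W+4\eta(2\Lambda)^l\mathcal W\subset2\mathcal W$.
\end{proof}

\section{Derived algebras}
The goal of this section is Proposition \ref{pro:key}, from which we deduce that $\R$
is convergent.

\subsection{Stabilization of the rank}
Let $F$ be a field containing $\C$. A {\it Lie algebroid} over $F$ is a finite
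dimensional $F$-vector space $E$ with a complex Lie bracket and an $F$-linear morphism
of Lie algebras $E\to\mathrm{Der}_\C F$ such that $[P,aQ]=P(a)Q+a[P,Q]$. The next
lemma adapts to this setting the argument behind \cite[Theorem 6]{MR}.
\begin{lem}\label{lem:rank}
Let $\lie$ be a complex Lie subalgebra of a Lie algebroid $E$. If $\lie^{(2)}$ spans $E$
over $F$, then so does $\lie^{(k)}$ for every $k$.
\end{lem}
\begin{proof}
By induction it suffices to treat $k=3$. Let $E_0$ be the span of $\lie^{(3)}$. We have
$[\lie,E_0]\subset E_0$. Suppose $E_0\ne E$, and choose $Z_1,\dots,Z_m\in\lie^{(2)}$
giving a basis of $E/E_0$. Write $P\equiv\sum a_i(P)Z_i$ modulo $E_0$ for $P\in\lie$.
Taking brackets with $\lie^{(3)}$ shows that $E_0$ annihilates every $a_i(P)$. Let $M(P)$
be the matrix $(Z_l(a_i(P)))_{i,l}$. Since $[Z_i,Z_l]\in E_0$, the Leibniz rule gives
\begin{equation}\label{equ:aff}
a([P,Q])=M(Q)a(P)-M(P)a(Q)\qquad(P,Q\in\lie).
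\end{equation}
The $l$-th column of $M(P)$ is $a([Z_l,P])$. Hence $M$ vanishes on $\lie^{(2)}$. As
$[Z_l,P]\in\lie^{(2)}$, it follows that $Z_1,\dots,Z_m$ annihilate the entries of every
$M(P)$. Differentiating (\ref{equ:aff}) we get $M([P,Q])=[M(Q),M(P)]$.

Thus $M(\lie)$ is a solvable Lie algebra of matrices. By Lie's theorem there is a
non-zero row vector $\lambda$, over the algebraic closure of $F$, with
$\lambda M(P)=0$ for all $P\in\lie^{(1)}$. By (\ref{equ:aff}), $\lambda a(Z)=0$ for all
$Z\in\lie^{(2)}$. This is impossible, since the $a(Z_i)$ form the canonical basis.
\end{proof}

\subsection{A universal identity}
We identify a pair $(X,A)$, formed by a vector field and a matrix, with the operator
$\xi\mapsto D\xi\cdot X-A\xi$ on vector fields. Then $(X,DX)=\ad X$. These operators are
closed under commutators, and $(X,A)$ acts on functions through $X$.

Fix $d\ge1$ and a linear map $\pi:\C^{n+n^2}\to\C^d$. For a tuple
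$\X=(X_1,\dots,X_{4d})$ of vector fields we define
\begin{gather*}
Z_l(\X)=[[X_{4l-3},X_{4l-2}],[X_{4l-1},X_{4l}]]\qquad(1\le l\le d),\\
\Delta(\X)=\Delta_\pi(\X)=\det\big(\pi(\ad Z_1(\X)),\dots,\pi(\ad Z_d(\X))\big).
\end{gather*}
The function $\Delta$ is multilinear over $\C$. Let $\mathcal P$ be the polynomial ring
over $\C$ in the components of an indeterminate tuple $\X$ and in all their partial
derivatives.
\begin{pro}\label{pro:id}
There exist $e,T\ge1$, elements $A_1,\dots,A_T$ of $\mathcal P$ and $4d$-tuples
$\Y_1,\dots,\Y_T$ of Lie monomials of degree at least $2$ such that
\begin{equation}\label{equ:id}
\Delta(\X)^e=\sum_{\nu=1}^TA_\nu(\X)\,\Delta(\Y_\nu(\X))
\end{equation}
for every $\X\in\p^{4d}$ and every Lie algebra $\p$ of formal vector fields for which the
$\Kh$-span of $\ad\p$ has dimension at most $d$.
\end{pro}
\begin{proof}
Let $\lie\subset\mathcal P^n$ be the Lie algebra generated by the indeterminate fields.
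Let $J$ be the differential ideal generated by the minors of size $d+1$ of the vectors
$\ad Z$, $Z\in\lie$. Consider the ring $B=(\mathcal P/J)[1/\Delta(\X)]$ and its ideal
$\mathfrak a$ generated by all $\Delta(\Y(\X))$, where $\Y$ is a tuple of Lie monomials
of degree at least $2$. The elements of $J$ vanish on $\p^{4d}$, so it suffices to show
$\mathfrak a=B$ and to clear denominators.

Let $E\subset B^{n+n^2}$ be the $B$-span of $\ad\lie$. It is closed under commutators.
Since $\Delta(\X)$ is invertible and the larger minors vanish, the elements
$\ad Z_l(\X)$ form a basis of $E$, and $\pi:E\to B^d$ is an isomorphism. In the
resulting identification $\bigwedge^dE=B$, the ideal $\mathfrak a$ is the span of the
exterior products of elements of $\ad\lie^{(3)}$. Each $Z\in\lie$ preserves this span,
and it acts on $\bigwedge^dE$ as $a\mapsto Z(a)+\tau_Za$ for some $\tau_Z\in B$. Hence
$Z(\mathfrak a)\subset\mathfrak a$.

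Suppose $\mathfrak a\ne B$. Let $\mathfrak q\supset\mathfrak a$ be maximal among the
proper ideals that are stable under the derivations in $\lie$. In characteristic zero
such an ideal is prime. Let $F$ be the field of fractions of $B/\mathfrak q$. Then
$E\otimes_BF$ is a Lie algebroid of dimension $d$. It is spanned by the image of
$\lie^{(2)}$ but not by the image of $\lie^{(3)}$, against Lemma \ref{lem:rank}.
\end{proof}

\subsection{Regular combinations of determinants}\label{sec:key}
Suppose $d:=\dim\R>0$. Fix $k\ge1$ such that $\ad\g^{(k)}$ spans $\R$, and put
$\p=\g^{(k)}$ and $H=G_0^{(k)}$. Since $\ad\p^{(2)}$ also spans $\R$, we can choose
$\X^0\in\p^{4d}$ and $\pi$ such that $\delta:=\Delta(\X^0)\ne0$. Let $M=\ord\delta$.
After a linear change of coordinates, and the corresponding change of $\pi$, the new
$\delta$ is the old one written in the new coordinates. We work in any linear
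coordinates in which $\delta$ is adapted.

Let $\hat h$ be a tangent to the identity formal diffeomorphism such that
$f':=\hat hf\hat h^{-1}$ converges for every $f\in G$. The case $\hat h=Id$ is allowed.
\begin{pro}\label{pro:key}
There is $r\in(0,1/2]$ such that, for every large $N$, there exist finitely many
polynomials $a_u$ and $4d$-tuples $\X_u,\X_u'$ of polynomial vector fields with the
following properties.
\begin{enumerate}
\item $\sum_u\|a_u\|_r\le1$, and $\theta:=\sum_ua_u\Delta(\X_u)$ is $(\mu,r)$-regular
for some $\mu\le N^{1/4}$.
\item Modulo $\m^{N+1}$, the tuple $\X_u$ agrees with an element of $\p^{4d}$, and
$\X_u'$ agrees with $\hat h_*\X_u$.
\item The norms $\|Z_l(\X_u)\|_r$, $\|DZ_l(\X_u)\|_r$ and $\|Z_l(\X'_u)\|_r$ are at most
$1$.
\end{enumerate}
\end{pro}
\begin{proof}
Let $p$ bound the degrees of the Lie monomials and the orders of the derivatives in
(\ref{equ:id}), and put $b=100n+p$. Let $V(N,r)$ be the set of finite sums
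$X=\sum c_f\log_Nf$ where $\sum|c_f|\le1$, $f\in H$, and both $f$ and $f'$ are
$(N^{-b},r)$-small. This set grows when $r$ decreases. To such a sum we associate
$X'=\sum c_f\log_Nf'$.

Let $N$ be large and $r\le1/2$. Tuples in $V(N,r)$ satisfy (2) by Lemma \ref{lem:lie}.
By (\ref{equ:log}) we have $|X|_r,|X'|_r\le4N^{1-b}$. Moreover
$|[X,Y]|_r\le(\deg X+\deg Y)|X|_r|Y|_r$ for polynomial fields. Hence every
$\X\in V(N,r)^{4d}$ satisfies (3) and $\|\Delta(\X)\|_r\le1$. The derivatives of order at
most $p$ of its components have norm at most $r^{-p}$. So there is an integer $c$,
independent of $N$, $r$ and $\X$, such that
\begin{equation}\label{equ:A}
2^{4dp}\sum_\nu\|A_\nu(\X)\|_r\le r^{-c}.
\end{equation}
Put $\mu_0=M+1$ and
\[ \mu_{j+1}=eT^j\mu_j+c+1,\qquad N_{j+1}=\lfloor N_j^{3/2}\rfloor,\qquad
r_{j+1}=r_j^{1+N_j^{-1/2}}. \]
We have $\log\mu_j=O(j^2)$, whereas $\log N_j$ grows geometrically. We fix $N_0$ so
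large that $\mu_{j+1}\le N_j^{1/4}$ for all $j$. The other largeness conditions on $N_0$
below do not involve $r_0$. We claim that for some $r_0\le1/2$ and every $j$ there is a
$(\mu_j,r_j)$-regular polynomial
\[ \theta_j=\sum_{u=1}^{T^j}a_u\Delta(\X_u),\qquad
\X_u\in V(N_j,r_j)^{4d},\qquad \sum_u\|a_u\|_{r_j}\le1 . \]
The claim implies the proposition. Indeed $r=\lim r_j$ is positive because
$\sum N_j^{-1/2}<\infty$, and for $N_{j-1}<N\le N_j$ we can take $\theta=\theta_j$.

Let us treat $j=0$. The space $\g_{N_0}$ is spanned by logarithms of elements $f\in G_0$
such that $f$ and $f'$ are $(N_0^{-b},r)$-small for small $r$. By $k$ applications of
Proposition \ref{pro:br} and Lemma \ref{lem:com}, the space $\g_{N_0}^{(k)}$ is spanned
by logarithms of elements of $H$ with the same property. So there is $t>0$ such that
the $N_0$-jet $\X$ of $t\X^0$ belongs to $V(N_0,r)^{4d}$ for all small $r$. The polynomial
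$\theta_0=\Delta(\X)$ agrees with $t^{4d}\delta$ modulo $\m^{N_0}$. Thus it is adapted of
order $M$, and Remark \ref{rem:reg}(3) provides $r_0$.

Suppose that $\theta_j$ is constructed. Write $N=N_j$, $r=r_j$, $q=eT^j$ and
$\rho=r^{1+1/N}$. Every term in the expansion of $\theta_j^q$ contains some
$\Delta(\X_u)$ at least $e$ times. Therefore
$\theta_j^q=\sum_u\tilde a_u\Delta(\X_u)^e$ with $\sum\|\tilde a_u\|_r\le1$. We apply
(\ref{equ:id}) to elements of $\p^{4d}$ with $N$-jets $\X_u$ and obtain
\[ \theta_j^q\equiv\sum_{u,\nu}\tilde a_uA_\nu(\X_u)\Delta(\Y_\nu(\X_u))
\pmod{\m^{N+1-p}}. \]

Each entry of $\Y_\nu(\X_u)$ involves at least one and fewer than $p$ brackets. We apply
Proposition \ref{pro:br} to each bracket, and Lemma \ref{lem:com} both in $G$ and in
$\hat hG\hat h^{-1}$. Notice that $r(1-N^{-b/5})^p\ge\rho$. Modulo $\m^{N+1}$ the entry
takes the form $\sum c_f\log_Nf$, where $\sum|c_f|\le2^p$, $f\in H$, and $f,f'$ are
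$(N^{-3b/2},\rho)$-small. As $N^{-3b/2}\le N_{j+1}^{-b}$, we can replace $\log_N$ by
$\log_{N_{j+1}}$. In this way we get tuples $\X_{u,\nu}\in V(N_{j+1},\rho)^{4d}$ that
agree with $2^{-p}\Y_\nu(\X_u)$ modulo $\m^{N+1}$. We define
\[ a_{u,\nu}=r^c2^{4dp}\tilde a_uA_\nu(\X_u),\qquad
\theta_{j+1}=\sum_{u,\nu}a_{u,\nu}\Delta(\X_{u,\nu}). \]
We have $r_{j+1}\le\rho$, and $\sum\|a_{u,\nu}\|_r\le1$ by (\ref{equ:A}).

It remains to check regularity. The polynomial $r^c\theta_j^q$ is
$(\mu_{j+1}-1,r)$-regular by Remark \ref{rem:reg}(1). The difference
$\omega=\theta_{j+1}-r^c\theta_j^q$ belongs to $\m^{N+1-p}$ and satisfies
$\|\omega\|_\rho\le2$. For $s\le r_{j+1}$ we have $s/\rho\le s^{1/(2\sqrt N)}$, and so
\[ \|\omega\|_s\le2(s/\rho)^{N+1-p}\le2s^{\sqrt N/4}\le s^{\mu_{j+1}}. \]
Hence $\theta_{j+1}$ is $(\mu_{j+1},r_{j+1})$-regular by Remark \ref{rem:reg}(2).
\end{proof}

\subsection{Consequences}
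\begin{pro}\label{pro:conv}
The space $\R$ is spanned by elements of $\Oc^{n+n^2}$.
\end{pro}
\begin{proof}
We can suppose $\R\ne0$. It suffices to show that the ratios of its Pl\"ucker
coordinates belong to $K$. Let $\sigma:\C^{n+n^2}\to\C^d$ be linear and put
$\varphi=x_1^M\Delta_\sigma(\X^0)/\delta\in\mathcal L$. Since $\bigwedge^d\R$ is a line,
we have $\Delta(\X)\varphi=x_1^M\Delta_\sigma(\X)$ for all $\X\in\p^{4d}$.

Apply Proposition \ref{pro:key} with $\hat h=Id$ and $N=2k$. The series $\theta\varphi$
and $x_1^M\sum a_u\Delta_\sigma(\X_u)$ agree in degrees less than $2k$. The norm of the
latter at radius $r$ is at most a constant $C$ independent of $k$. Therefore
\[ \|\varphi\|_{r,k}\le r^{-\mu}\|\theta\varphi\|_{r,k+\mu}\le Cr^{-(2k)^{1/4}} \]
for large $k$. Thus $\|\varphi\|_s<\infty$ for $s<r$, and Lemma \ref{lem:levi} gives
$\Delta_\sigma(\X^0)/\delta\in K$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{teo:fol}]
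The spans of $\g^{(2i)}$ and $\g^{(2i+2)}$ in $\Kh^n$ coincide for some $i\le n$. By
Lemma \ref{lem:rank} the span of $\g^{(k)}$ is the same for all $k\ge2i$. It is the
image of $\R$ by $(X,A)\mapsto X$, so it is spanned by holomorphic fields. It is
involutive because it is spanned by a Lie algebra. The remaining assertions follow from
Lemma \ref{lem:lie}.
\end{proof}

\section{Rigid groups}
\subsection{Convergence of conjugacies}
We prove Theorem \ref{teo:crit} by applying Newton's method to the Taylor polynomials
of the conjugacy.
\begin{pro}\label{pro:newton}
Suppose that there is a finite sum $Q=\sum B_iP_i$, with $B_i\in M_n(\Oc)$ and
$P_i\in\R\cap\Oc^{n+n^2}$, having one of the forms
\[ Q(\xi)=\psi\,\xi\qquad\text{or}\qquad Q(\xi)=\psi\,D\xi\cdot x-A\xi, \]
where $\psi\in\Oc\setminus\{0\}$, $A\in M_n(\Oc)$ and $\ord A\ge\ord\psi$. Then $G$ is
rigid.
\end{pro}
\begin{proof}
Suppose $\hat hG\hat h^{-1}\subset\diff n$. Composing with a linear map, we can assume
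that $\hat h$ is tangent to the identity. The hypothesis is preserved by linear changes
of coordinates, so we can also assume that $\delta$ and $\psi$ are adapted. Let
$m=\ord\psi$, and let $r$ be given by Proposition \ref{pro:key}.

The operator $\xi\mapsto D\xi\cdot x$ multiplies the terms of degree $l$ by $l$. Hence,
in both cases, Remark \ref{rem:reg}(3) provides $c>0$ and $s_*\le r/2$ such that
\begin{equation}\label{equ:Q}
\|Q\zeta\|_{s,l+m}\ge cs^m\|\zeta\|_{s,l}
\end{equation}
for all $s\le s_*$, all $l$ and all $\zeta$ of sufficiently high order. We take $s_*$
small enough for the $B_i$ and $P_i$ to have finite norm.

Let $k$ be large and apply Proposition \ref{pro:key} with $N=2k$. Since $\pi$ is
injective on $\R$, Cramer's rule gives $\Delta(\X)P_i=\sum_lc_{il}(\X)\ad Z_l(\X)$ for
$\X\in\p^{4d}$. Here $c_{il}(\X)$ is the determinant $\Delta(\X)$ with $\ad Z_l(\X)$
replaced by $P_i$. Write $v=(u,l)$, $Z_v=Z_l(\X_u)$, $Z_v'=Z_l(\X_u')$ and
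$C_v=a_u\sum_ic_{il}(\X_u)B_i$. We obtain
\begin{equation}\label{equ:dec}
\theta Q\equiv\sum_vC_v\ad Z_v\pmod{\m^{2k}},\qquad \sum_v\|C_v\|_{s_*}\le C,
\end{equation}
where $C$ does not depend on $k$.

Let $h=j^k\hat h$ be the Taylor polynomial of degree $k$, and suppose
$\|Dh-I\|_s\le1/2$ for some $s\le s_*$. Then $\|h\|_s\le3s/2\le r$. So the fields
$Y_v=(Dh)^{-1}\cdot(Z_v'\circ h)$ satisfy $\|Y_v-Z_v\|_s\le3$. Write
$h^{-1}\circ\hat h=Id+\zeta$, where $\ord\zeta>k$. Property (2) in
Proposition \ref{pro:key} gives
\[ (I+D\zeta)Z_v\equiv Y_v\circ(Id+\zeta)\pmod{\m^{2k}}. \]
As $Z_v(0)=0$, this implies first $\ord(Y_v-Z_v)>k$ and then
\[ [Z_v,\zeta]=D\zeta\cdot Z_v-DZ_v\cdot\zeta\equiv Y_v-Z_v\pmod{\m^{2k}}. \]

Put $k'=\lfloor3k/2\rfloor$ and $s'=s^{1+k^{-1/2}}\ge s^2$. We have
$\|Y_v-Z_v\|_{s'}\le3s^{\sqrt k}$ and $k'+m+\mu<2k$. By (\ref{equ:Q}), (\ref{equ:dec})
and the regularity of $\theta$,
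\[ c\,(s')^{m+\mu}\|\zeta\|_{s',k'}\le\|\theta Q\zeta\|_{s',2k-1}\le3Cs^{\sqrt k}. \]
Since $\mu\le(2k)^{1/4}$ and $s\le1/2$, we get $\|\zeta\|_{s',k'}\le s'2^{-\sqrt k/2}$
for $k\ge k_0$, where $k_0$ does not depend on $s$. The polynomial $j^{k'}\hat h-h$ is
the $k'$-jet of $Dh\cdot\zeta$. Therefore
\begin{equation}\label{equ:step}
\|D(j^{k'}\hat h)-Dh\|_{s'}\le3k\,2^{-\sqrt k/2}.
\end{equation}

Increase $k_0$ so that $\sum_{k\ge k_0}3k2^{-\sqrt k/2}\le1/4$. Then choose $s_0\le s_*$
with $\|D(j^{k_0}\hat h)-I\|_{s_0}\le1/4$. Define $k_{i+1}=\lfloor3k_i/2\rfloor$ and
$s_{i+1}=s_i^{1+k_i^{-1/2}}$. By (\ref{equ:step}) and induction,
$\|D(j^{k_i}\hat h)-I\|_{s_i}\le1/2$ for all $i$. The limit of the $s_i$ is positive, so
$\hat h$ converges.
\end{proof}
\begin{proof}[Proof of Theorem \ref{teo:crit}]
Consider Case (1). By Proposition \ref{pro:conv} the matrices $A$ with $(0,A)\in\R$ have
a basis $(A_i)$ in $M_n(\Oc)$. Since the $A_i$ have no common kernel, there are
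$B_i\in M_n(\Oc)$ and $\psi\ne0$ with $\sum B_iA_i=-\psi I$. This gives an operator of
the first form in Proposition \ref{pro:newton}.

In Case (2), take $X_1,\dots,X_n\in\p$ with independent lowest order parts, of degrees
$k_1,\dots,k_n$. The space $\R$ is defined by linear equations over $\Oc$, and $\Oh$ is
flat over $\Oc$. So there are $P_i=(Y_i,A_i)\in\R\cap\Oc^{n+n^2}$ that agree with
$\ad X_i$ modulo $\m^{k_i+1}$. The function $\psi=\det(Y_1,\dots,Y_n)$ has order
$\sum k_i$. Cramer's rule gives $\psi x=\sum b_iY_i$ with
$\ord b_i\ge\ord\psi-k_i+1$. As $\ord A_i\ge k_i-1$, the operator $\sum b_iP_i$ has the
second form.
\end{proof}

\subsection{Groups with non-solvable $G_0$}
\begin{proof}[Proof of Theorem \ref{teo:main} in Case (1)]
Suppose that $G$ is not rigid. By Theorem \ref{teo:fol} we can assume
$\mathcal D=\Kh^n$. Let $\mathcal C$ be the common kernel of the matrices $A$ with
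$(0,A)\in\R$. It is $G$-invariant, it is defined over $K$ by Proposition
\ref{pro:conv}, and it is non-zero by Theorem \ref{teo:crit}.

Choose a basis $X_1,\dots,X_n\in\p$ of $\Kh^n$, and write $X=\sum a_i(X)X_i$ for
$X\in\p$. The elements of $\R$ of the form $(0,A)$ are spanned by the operators
\[ \ad X-\sum_ia_i(X)\ad X_i:\quad \xi\mapsto-\sum_i\xi(a_i(X))X_i . \]
Hence $\mathcal C$ is the common kernel of the differentials of the $a_i(X)$, and it is
involutive. It is the required foliation unless $\mathcal C=\Kh^n$.

In this last case all the $a_i(X)$ are constants, so $\dim_\C\p=n$. Since $\p^{(1)}$
also spans $\Kh^n$, the algebra $\p$ is perfect. The space $\R$ is the graph of a linear
map $X\mapsto A(X)$ defined over $K$. The $\Kh$-bilinear operation
$(X,Y)\mapsto A(Y)X-A(X)Y$ is defined over $K$ and extends the bracket of $\p$. Thus it
is the bracket of the Lie algebra $\Kh\otimes_\C\p=\Kh^n$. Its radical
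$\Kh\otimes\mathrm{rad}\,\p$ is therefore defined over $K$. This subspace is
$G$-invariant, involutive and proper. It remains to see that it is not zero.

Otherwise $\p$ is semisimple, and its elements are linear in suitable formal coordinates
\cite{He}. There $\det(X_1,\dots,X_n)$ is a non-zero homogeneous polynomial of degree
$n$. It is annihilated by $\p$, since the linear and adjoint representations of $\p$ are
traceless. This contradicts $\mathcal D=\Kh^n$.
\end{proof}

\subsection{Planar groups with hyperbolic elements}
Here commutators need not tend to the identity, and we use contraction instead.
\begin{pro}\label{pro:hyp}
Let $G\subset\diff2$. Suppose that $j^1G$ contains $A_1,A_2\in\mathrm{SL}(2,\C)$ that act
on $\mathbb{CP}^1$ as loxodromic maps with no common fixed point. Then $G$ is rigid.
\end{pro}
\begin{proof}
Take a Jordan domain $U$ that contains both repelling fixed points and whose closure
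avoids both attracting ones. We can suppose
$\overline U\subset\{[1:z]:z\in\C\}$. Replace the $A_i$ by high powers. Then
$A_i^{-1}(\overline U)\subset U$, and there is a compact set $S\subset U$, containing
both repelling points, with $S=A_1^{-1}S\cup A_2^{-1}S$. Put $\Sigma=\{(1,z):z\in S\}$.
If the powers are high enough, every $v\in\Sigma$ has an index $i$ such that
$A_iv\in\lambda\Sigma$ with $|\lambda|\le1/4$. These $\lambda$ are bounded away from $0$.

The attractor of a finite conformal iterated function system is uniformly perfect unless
it is a point \cite{St}, and uniformly perfect sets are regular for the Dirichlet
problem \cite{Po}. So the Green function $g_S$ of $S$ is continuous and vanishes on $S$.
For a homogeneous polynomial $P$ of degree $k$, the Bernstein--Walsh inequality reads
\begin{equation}\label{equ:bw}
|P(x)|\le\big(|x_1|e^{g_S(x_2/x_1)}\big)^k\max_\Sigma|P| .
\end{equation}

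Let $\hat h=\sum h_k$ be a formal conjugacy to a convergent group, expanded in
homogeneous terms. Put $b_k=\max_\Sigma|h_k|$ and $\Phi(t)=\sum b_kt^k$. By
(\ref{equ:bw}) it suffices to show that $\Phi$ converges. Take $f_i\in G$ with
$D_0f_i=A_i$. By (\ref{equ:bw}) and the continuity of $g_S$, there is $\tau>0$ such that
$|h_k(f_i(tv)/t)|\le2^{-k}b_k$ for $|t|\le\tau$, for every $v\in\Sigma$ and its index
$i$. By Cauchy's inequalities, $\hat h(f_i(tv))$ is majorized coefficientwise by
$\Psi(t)=\Phi(t/2)/(1-t/\tau)$. We have $\hat h=(f_i')^{-1}\circ\hat h\circ f_i$ with
$f_i'$ convergent. So $\Phi$ is majorized by $C\Psi/(1-C\Psi)$ for some $C>0$.

Let $\Phi_l$ be the truncation of $\Phi$ at degree $l$, and fix $k_0$ with
$2^{k_0}\ge8C$. If $0\le t\le\tau/2$ and $\Phi_l(t)\le1/(4C)$, then
\[ \Phi_l(t)\le4C\Phi_l(t/2)\le4C\Phi_{k_0}(t)+\Phi_l(t)/2, \]
and so $\Phi_l(t)\le8C\Phi_{k_0}(t)$. Choose $0<t_0\le\tau/2$ with
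$8C\Phi_{k_0}(t_0)<1/(4C)$. No $\Phi_l$ takes the value $1/(4C)$ on $[0,t_0]$. Since
$\Phi_l(0)=0$, we get $\Phi(t_0)\le1/(4C)$.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:su} and of Theorem \ref{teo:main} in Case (2)]
If the closure of $j^1G$ contains $\mathrm{SU}(n)$ or $\mathrm{SL}(n,\mathbb R)$, then
every traceless matrix is the linear part of an element of $\g^{(k)}$, for every $k$.
Theorem \ref{teo:crit}(2) applies.

Let $n=2$ and let $j^1G$ be non-virtually solvable. By the Tits alternative \cite{Ti},
its derived group is a non-virtually solvable subgroup of $\mathrm{SL}(2,\C)$. Such a
group is conjugate to a dense subgroup of $\mathrm{SU}(2)$ or contains two loxodromic
elements with no common fixed point \cite[Section 5.1]{Be}. So $G$ is rigid, by the
previous paragraph or by Proposition \ref{pro:hyp}.

Finally, suppose that $j^1G$ is virtually solvable and $G$ is not. Then the tangent to
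the identity elements of $G$ form a non-solvable group, and Case (1) applies.
\end{proof}

\subsection{Applications and examples}\label{sec:ex}
\begin{proof}[Proof of Corollary \ref{cor:gen}]
The Lie algebra $\mathfrak{sl}(n+1,\C)$ of projective vector fields on $\C^n$ is perfect,
contains the affine fields and is generated by two elements $X,Y$. Hence there are
elements $W_1,\dots,W_{n+n^2}$ of the second derived algebra of the free Lie algebra on
two letters such that $\det(\ad W_i(X,Y))_i$ does not vanish at a given point
$x^0\ne0$. This remains true if we multiply $X$ and $Y$ by a polynomial in $\m^2$ that
equals $1$ to high order at $x^0$. The time one maps of the new fields are tangent to
the identity.

Therefore some Taylor coefficient at $0$ of $\det(\ad W_i(\log f,\log g))_i$ is a
non-zero polynomial in finitely many coefficients of the tangent to the identity germs
$f,g$. Let $U$ be the set where it does not vanish. If $G$ contains a pair with jets in
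$U$, then $\R=\Kh^{n+n^2}$ by Lemma \ref{lem:rank}, and Theorem \ref{teo:crit}(1)
applies.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:int}]
The algebra $\g$ annihilates the invariant formal function. So its span has dimension
one and coincides with the holomorphic foliation $\mathcal D$. A germ of holomorphic
foliation of $(\C^2,0)$ with a non-constant formal first integral has a non-constant
holomorphic one \cite{MM}. This function is annihilated by $\log f$ for all $f\in G$, so
it is $G$-invariant.
\end{proof}
We end with the two examples announced in the introduction.
\begin{rem}
The second alternative in Theorem \ref{teo:main} is necessary, even if
$\mathcal D=\Kh^n$. Let $G$ be the group of all holomorphic germs
\[ (x,y)\mapsto\big(g(x),\ e^{1/x-1/g(x)}y+c(x)\big),\qquad
g(x)=x+O(x^3),\quad c(x)=O(x^2). \]
They are tangent to the identity. Put $Z=x^2\partial_x+y\partial_y$. The algebra $\g$
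contains $a(x)Z$ and $b(x)\partial_y$ for all polynomials $a=O(x)$ and $b=O(x^2)$. Since
\[ [aZ,\tilde aZ]=x^2(a\tilde a'-\tilde aa')Z,\qquad
[aZ,b\partial_y]=a(x^2b'-b)\partial_y, \]
the group $G$ is non-solvable and $\mathcal D=\Kh^2$. Euler's divergent series
$\hat\varphi=\sum_{k\ge1}(k-1)!\,x^k$ satisfies $x^2\hat\varphi'=\hat\varphi-x$.
Conjugation by $(x,y+\hat\varphi(x))$ leaves $g$ unchanged and adds to $c$ the series
\[ \hat\varphi(g(x))-e^{1/x-1/g(x)}\hat\varphi(x)
=-\int_x^{g(x)}e^{1/t-1/g(x)}\frac{dt}{t}. \]
The substitution $t=x+\tau(g(x)-x)$, $0\le\tau\le1$, justifies this equality of formal
series and shows that they are convergent and $O(x^2)$. Thus a divergent diffeomorphism
normalizes $G$.
\end{rem}
\begin{rem}
Theorem \ref{teo:fol} fails for the span of $\g$ itself. The infinitesimal generator of
$(x,y)\mapsto(x/(1-x),y+x^2)$ is
$x^2\big(\partial_x+\sum_{k\ge0}(k+1)B_kx^k\,\partial_y\big)$, where the $B_k$ are the
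Bernoulli numbers. Its slope diverges.
\end{rem}

\end{document}
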